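\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mtt}[1]{\mathtt{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Bad}{\mathbf{Bad}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Badly approximable points on carpets: a short proof]{Badly approximable points on non-linear carpets:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
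Anttila, Fraser and Koivusalo proved that the badly approximable points have full Hausdorff dimension in every non-linear carpet which satisfies the coordinate open set condition and has two maps in some column and in some row. We give a short, self-contained proof in which the dimension of the carpet is never computed. The code of any point can be turned into the code of a badly approximable point by inserting letters at sparse positions, and erasing these letters barely increases dimension. The argument extends to sponges, where it solves a problem left open by Das, Fishman, Simmons and Urba\'nski.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $\R^d$ carries the maximum norm and balls are closed. By Dirichlet's theorem, each $\mb{x}\in\R^d$ satisfies $\|\mb{x}-\mb{p}/q\|\leq q^{-1-1/d}$ for infinitely many $(\mb{p},q)\in\Z^d\times\N$. The point $\mb{x}$ is \emph{badly approximable} if it admits no essentially better rate, meaning that for some $\kappa>0$,
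\[
 \left\|\mb{x}-\frac{\mb{p}}{q}\right\|\geq \frac{\kappa}{q^{1+1/d}}\qquad\text{for all }(\mb{p},q)\in\Z^d\times\N.
\]
The set $\Bad_d$ of these points is Lebesgue null, yet has Hausdorff dimension $d$ \cite{Schmidt1969}. It should be equally large inside any fractal $X$ that has no arithmetic reason to avoid it, in the sense that
\begin{equation}\label{eq:full}
 \dimh (X\cap\Bad_d)=\dimh X.
\end{equation}

For many Ahlfors regular sets, \eqref{eq:full} was proved in \cite{KW,KTV,Fishman}. Rational hyperplanes miss $\Bad_d$, so some hypothesis must keep the set away from hyperplanes. Following \cite{BFKRW}, a closed set $K\subset\R^d$ is called \emph{hyperplane diffuse} if there is $0<\beta\leq1$ such that, for every $\mb{x}\in K$, every $0<r\leq1$ and every affine hyperplane $V$, some $\mb{y}\in K$ satisfies
\[
 \|\mb{y}-\mb{x}\|\leq r\quad\text{and}\quad\dist(\mb{y},V)\geq\beta r.
\]
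For such a set, Schmidt's game shows that $\dimh(K\cap\Bad_d)$ is at least the lower dimension of $K$, see \cite{Fishman,BFKRW} and \cite[Corollary 2.6]{DFSU}. One can therefore prove \eqref{eq:full} by finding hyperplane diffuse subsets of $X$ whose lower dimension is close to $\dimh X$. Das, Fishman, Simmons and Urba\'nski did this for a class of self-affine carpets, and asked whether a fractal with dynamics that are neither conformal nor linear could also be treated \cite[Question 5.2]{DFSU}. Anttila, Fraser and Koivusalo \cite{AFK} answered the question by constructing such subsets in non-linear carpets. Their construction first requires a formula for $\dimh X$.

We reprove their theorem, stated below as Theorem~\ref{thm:bad}, by using many thin diffuse subsets in place of a single thick one. From each of them we need only one badly approximable point, so the following weak statement is our entire Diophantine input.

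\begin{proposition}\label{prop:diffuse}
Every non-empty compact hyperplane diffuse subset of $\R^d$ meets $\Bad_d$.
\end{proposition}

This is contained in the work of Broderick, Fishman, Kleinbock, Reich and Weiss \cite{BFKRW}. We include its short proof in Section~\ref{sec:one-point}, so that the proof of Theorem~\ref{thm:bad} rests on no outside result. Section~\ref{sec:sponges}, which is not needed for that theorem, extends the argument to $\R^d$.

\section{Non-linear carpets}\label{sec:carpets}

We work in the setting of \cite{AFK}. A \emph{self-conformal iterated function system (IFS)} on $[0,1]$ is a finite family $(f_i)_{i\in\Lambda_1}$ of maps $[0,1]\to[0,1]$ which are $C^{1+\alpha}$ for some $\alpha>0$ and satisfy $0<|f_i'|\leq\lambda$ for some $\lambda<1$. (That the derivatives do not vanish is part of conformality, and is implicit in the use of bounded distortion in \cite{AFK}.) The IFS satisfies the \emph{open set condition (OSC)} if, for some non-empty open $U\subset[0,1]$, the sets $f_i(U)$ are pairwise disjoint subsets of $U$.

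Take two self-conformal IFSs $(f_i)_{i\in\Lambda_1}$ and $(g_j)_{j\in\Lambda_2}$, called the \emph{coordinate IFSs}, and a non-empty set $\Lambda\subset\Lambda_1\times\Lambda_2$. The associated \emph{non-linear carpet} is the unique non-empty compact set $X\subset[0,1]^2$ with
\[
 X=\bigcup_{(i,j)\in\Lambda}S_{i,j}(X),\qquad\text{where }S_{i,j}(x,y)=(f_i(x),g_j(y)).
\]
It satisfies the \emph{coordinate OSC} if each coordinate IFS satisfies the OSC. Among the maps $S_{i,j}$ with $(i,j)\in\Lambda$, those with a given $i$ form a \emph{column} and those with a given $j$ form a \emph{row}.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 2.3]{AFK}}]\label{thm:bad}
Let $X$ be a non-linear carpet satisfying the coordinate OSC. Suppose that some column contains at least two maps, and that some row does too. Then
\[
 \dimh(X\cap\Bad_2)=\dimh X.
\]
\end{theorem}

The idea is as follows. After passing to an iterate, $\Lambda$ contains a $2\times2$ block of letters. Take the code of any point of $X$ and insert letters from this block, chosen freely, so that they occupy every $N$th position. The horizontal and vertical choices are independent, so the resulting points form a product of two Cantor sets. This product is hyperplane diffuse and hence contains a badly approximable point. Thus, by erasing every $N$th letter from the codes of the points of $X\cap\Bad_2$, we recover all of $X$. For large $N$, erasing acts like a H\"older map with exponent close to $1$, and the theorem follows.

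The proof in \cite{AFK} approximates $X$ by symbolic Bara\'nski carpets and applies the dimension theory of \cite{Baranski}. It then perturbs a maximising measure to separate its Lyapunov exponents, extracts a dominated subsystem with uniform fibres as in \cite{FJS}, and estimates the dimension of every weak tangent of that subsystem. We need none of these steps. They do yield two further results, a variational principle and the equality of the Hausdorff and modified lower dimensions \cite[Theorems 2.1 and 2.2]{AFK}, which our argument bypasses and does not reprove.

Inserting digits at sparse positions and removing them by a H\"older map is a familiar device in the metric theory of continued fractions, see for example \cite{WuXu,Takahasi,NT}. There the inserted digits are prescribed so as to force a property of the expansion. What we add is the observation that, if the inserted letters are left free, every fibre of the erasing map is hyperplane diffuse.

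\section{Symbolic spaces}\label{sec:symbolic}

For a finite word $\mtt{u}=i_1\cdots i_n$ over $\Lambda_1$, write $|\mtt{u}|=n$, $\mtt{u}^-=i_1\cdots i_{n-1}$ and $f_{\mtt{u}}=f_{i_1}\circ\cdots\circ f_{i_n}$. The empty word gives the identity. Put $\|f_{\mtt{u}}'\|=\max_{[0,1]}|f_{\mtt{u}}'|$. This number decreases when letters are appended to $\mtt{u}$, and it is at most $\lambda^{|\mtt{u}|}$. Hence, for $0<r<1$, every infinite word has exactly one prefix in
\[
 \Delta_1(r)=\{\mtt{u}\colon \|f_{\mtt{u}}'\|\leq r<\|f_{\mtt{u}^-}'\|\}.
\]
For $\mtt{i}\in\Lambda_1^{\N}$, let $\mtt{i}|_n$ be its prefix of length $n$ and let $\pi_1(\mtt{i})$ be the unique point of $\bigcap_n f_{\mtt{i}|_n}([0,1])$. Define $g_{\mtt{v}}$, $\Delta_2(r)$ and $\pi_2$ in the same way for the second coordinate.

We regard an element of $\Sigma=\Lambda^{\N}$ as a pair $\omega=(\mtt{i},\mtt{j})\in\Lambda_1^\N\times\Lambda_2^\N$. The map $\pi(\omega)=(\pi_1(\mtt{i}),\pi_2(\mtt{j}))$ is a continuous surjection from $\Sigma$ to $X$. The coordinate OSC is assumed from now on.

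\subsection{The coordinate systems}

The following facts are standard, see for example \cite{MU}. We recall the proofs.

\begin{lemma}\label{lem:standard}
There are constants $0<c<1$ and $M<\infty$ with the following properties.
\begin{enumerate}
\item\label{it:distortion} For every finite word $\mtt{u}$ and all $x,y\in[0,1]$,
\[
 c\|f_{\mtt{u}}'\|\,|x-y|\leq|f_{\mtt{u}}(x)-f_{\mtt{u}}(y)|\leq\|f_{\mtt{u}}'\|\,|x-y|.
\]
\item\label{it:insert} For all finite, possibly empty, words $\mtt{u},\mtt{v}$ and every letter $i$, we have $\|f_{\mtt{u}i\mtt{v}}'\|\geq c\|f_{\mtt{u}\mtt{v}}'\|$.
\item\label{it:overlap} An interval of length $0<r<1$ meets $f_{\mtt{u}}([0,1])$ for at most $M$ words $\mtt{u}\in\Delta_1(r)$.
\item\label{it:fixed} If $i\neq i'$, then $f_i$ and $f_{i'}$ have different fixed points.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\log|f_i'|$ are $\alpha$-H\"older with some constant $H$. By the chain rule, $\log|f_{\mtt{u}}'|$ oscillates by at most $H\sum_{n\geq0}\lambda^{\alpha n}$ on $[0,1]$. So $|f_{\mtt{u}}'|\geq c_0\|f_{\mtt{u}}'\|$ everywhere, with $0<c_0\leq 1$ independent of $\mtt{u}$. Put $c=c_0\min_{i,x}|f_i'(x)|$. The mean value theorem gives \eqref{it:distortion}. The chain rule gives $\|f_{\mtt{u}i\mtt{v}}'\|\geq c\|f_{\mtt{u}}'\|\|f_{\mtt{v}}'\|\geq c\|f_{\mtt{u}\mtt{v}}'\|$, which is \eqref{it:insert}.

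Let $J$ be an interval of length $|J|>0$ in the open set of the OSC. No word of $\Delta_1(r)$ is a prefix of another, so the intervals $f_{\mtt{u}}(J)$ with $\mtt{u}\in\Delta_1(r)$ are disjoint. Each has length at least $c^2r|J|$, by \eqref{it:distortion} and \eqref{it:insert}. For the words counted in \eqref{it:overlap}, they all lie in one interval of length $3r$. So we may take $M=3/(c^2|J|)$.

Finally, choose $n$ with $2^n>M$ and let $0<r<c^n$. By \eqref{it:insert}, each of the $2^n$ words in $\{i,i'\}^n$ extends, using only the letters $i$ and $i'$, to a word $\mtt{u}\in\Delta_1(r)$. A common fixed point of $f_i$ and $f_{i'}$ would lie in $f_{\mtt{u}}([0,1])$ for all these words, contradicting \eqref{it:overlap}.
\end{proof}

We choose $\lambda$, $c$ and $M$ so that they serve both coordinate IFSs.

\subsection{Erasing letters}

Let $0<\eps<1$ and fix an integer $N\geq2$ with $\lambda^{\eps N}\leq c$. For a finite or infinite word $\omega$ over any alphabet, let $\widehat{\omega}$ be the word left after erasing the letters in positions $N,2N,3N,\ldots$. For $E\subset X$, set
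\[
 \widehat{E}=\{\pi(\widehat{\omega})\colon \omega\in\Sigma,\ \pi(\omega)\in E\}.
\]

\begin{lemma}\label{lem:erase}
Every set $E\subset X$ satisfies $\dimh E\geq(1-\eps)\dimh\widehat{E}$.
\end{lemma}

\begin{proof}
A finite word $\mtt{u}$ loses at most $|\mtt{u}|/N$ letters, so Lemma~\ref{lem:standard}\eqref{it:insert} gives
\begin{equation}\label{eq:holder}
 \|f_{\widehat{\mtt{u}}}'\|\leq c^{-|\mtt{u}|/N}\|f_{\mtt{u}}'\|\leq\lambda^{-\eps|\mtt{u}|}\|f_{\mtt{u}}'\|\leq\|f_{\mtt{u}}'\|^{1-\eps}.
\end{equation}
The same holds in the second coordinate.

Let $Q$ be an axis-parallel square of side $0<r<1$, and suppose that $\omega=(\mtt{i},\mtt{j})$ satisfies $\pi(\omega)\in Q$. Let $\mtt{u}\in\Delta_1(r)$ and $\mtt{v}\in\Delta_2(r)$ be prefixes of $\mtt{i}$ and $\mtt{j}$. By Lemma~\ref{lem:standard}\eqref{it:overlap}, at most $M^2$ pairs $(\mtt{u},\mtt{v})$ arise from $Q$ in this way. Since $\widehat{\mtt{u}}$ and $\widehat{\mtt{v}}$ are prefixes of the two coordinates of $\widehat{\omega}$,
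\[
 \pi(\widehat{\omega})\in f_{\widehat{\mtt{u}}}([0,1])\times g_{\widehat{\mtt{v}}}([0,1]).
\]
By \eqref{eq:holder}, this rectangle has diameter at most $r^{1-\eps}$.

If $s>\dimh E$, then $E$ can be covered by squares of sides $r_n$ with $\sum_n r_n^s$ as small as we please. Replacing each square by its rectangles gives a cover of $\widehat{E}$ whose diameters, raised to the power $s/(1-\eps)$, sum to at most $M^2\sum_n r_n^s$. Hence $\dimh\widehat{E}\leq s/(1-\eps)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Finding one badly approximable point}\label{sec:one-point}

The argument below is the usual one, as in \cite{KTV,BFKRW}. Its volume estimate is the simplex lemma of Davenport and Schmidt \cite[p.~57]{Schmidt1980}.

\begin{proof}[Proof of Proposition~\ref{prop:diffuse}]
Let $K$ be non-empty, compact and hyperplane diffuse with constant $\beta$. Put $R=3/\beta$ and $r_n=R^{-(d+1)n}/(6d)$, so that $r_{n+1}\leq\beta r_n/3$. We choose points $\mb{x}_n\in K$ inductively, starting from any $\mb{x}_1\in K$.

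Given $\mb{x}_n$, consider the rational points $\mb{p}/q\in B(\mb{x}_n,3r_n)$ with $1\leq q<R^{dn}$. If $d+1$ of them, with denominators $q_0,\ldots,q_d$, were affinely independent, then by the determinant formula they would span a simplex of volume at least
\[
 \frac{1}{d!\,q_0\cdots q_d}>\frac{R^{-d(d+1)n}}{d^d}=(6r_n)^d.
\]
This is impossible, since $(6r_n)^d$ is the volume of the ball. So these rational points all lie on a hyperplane $V_n$. Choose $\mb{x}_{n+1}\in K$ with $\|\mb{x}_{n+1}-\mb{x}_n\|\leq r_n$ and $\dist(\mb{x}_{n+1},V_n)\geq\beta r_n$.

The points $\mb{x}_n$ converge to some $\mb{x}\in K$, and for every $n\geq 1$,
\[
 \|\mb{x}-\mb{x}_n\|\leq2r_n\quad\text{and}\quad\dist(\mb{x},V_n)\geq\beta r_n-2r_{n+1}\geq r_{n+1}.
\]
Given $(\mb{p},q)\in\Z^d\times\N$, take $n\geq1$ with $R^{d(n-1)}\leq q<R^{dn}$. The point $\mb{p}/q$ lies either on $V_n$ or outside $B(\mb{x}_n,3r_n)$. In both cases
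\[
 \|\mb{x}-\mb{p}/q\|\geq r_{n+1}=r_2R^{-(d+1)(n-1)}\geq r_2\,q^{-1-1/d}.
\]
Thus $\mb{x}\in\Bad_d$.
\end{proof}

\subsection{Badly approximable points on non-linear carpets}\label{sec:bad}

\begin{proof}[Proof of Theorem~\ref{thm:bad}]
\emph{Step 1: a $2\times2$ block.} By hypothesis, $\Lambda$ contains letters $(i,j_0)$ and $(i',j_0)$ with $i\neq i'$, and letters $(i_0,j)$ and $(i_0,j')$ with $j\neq j'$. Writing $i^m$ for the letter $i$ repeated $m$ times, put
\[
 P_1=\{i^mi_0^m,\ (i')^mi_0^m\},\qquad P_2=\{j_0^mj^m,\ j_0^m(j')^m\}.
\]
Then $P_1\times P_2\subset\Lambda^{2m}$. As $m\to\infty$, the intervals $f_{i^m}([0,1])$ and $f_{(i')^m}([0,1])$ shrink to distinct points, by Lemma~\ref{lem:standard}\eqref{it:fixed}. So do $g_{j^m}([0,1])$ and $g_{(j')^m}([0,1])$. As all the maps are injective, for large $m$ the two intervals $f_{\mtt{u}}([0,1])$, $\mtt{u}\in P_1$, are disjoint, and so are the two intervals $g_{\mtt{v}}([0,1])$, $\mtt{v}\in P_2$.

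Replacing the IFS by its $2m$th iterate preserves both $X$ and the coordinate OSC. We may therefore assume that
\[
 P_1\times P_2\subset\Lambda,\qquad \#P_1=\#P_2=2,
\]
and that in each coordinate the two corresponding intervals are at distance at least $\eta>0$. Let $0<\eps<1$, and take $c$ and $N$ as in Section~\ref{sec:symbolic} for this IFS.

\smallskip
\emph{Step 2: the fibres of the erasing map are diffuse.} For $\tau\in\Sigma$, consider the non-empty compact set
\[
 K_\tau=\{\pi(\omega)\colon \omega\in\Sigma,\ \widehat{\omega}=\tau,\ \omega_{nN}\in P_1\times P_2\text{ for all }n\geq1\}\subset X.
\]
Let $\mb{x}=\pi(\omega)$ with $\omega=(\mtt{i},\mtt{j})$ as in this definition, and let $0<r\leq1$. Take the least $n\geq1$ for which $\mtt{u}=\mtt{i}|_{nN-1}$ satisfies $\|f_{\mtt{u}}'\|\leq r$. Then $\mtt{u}$ is obtained by appending at most $N$ letters to a word $\mtt{w}$ with $\|f_{\mtt{w}}'\|\geq r$, where $\mtt{w}$ is empty if $n=1$. So $\|f_{\mtt{u}}'\|\geq c^Nr$ by Lemma~\ref{lem:standard}\eqref{it:insert}.

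Replace the letter of $\mtt{i}$ in position $nN$ by the other element of $P_1$, and leave $\mtt{j}$ alone. The new word codes a point $\mb{x}'\in K_\tau$ with the same second coordinate as $\mb{x}$. The first coordinates of $\mb{x}$ and $\mb{x}'$ are the images under $f_{\mtt{u}}$ of two points of $[0,1]$ at distance at least $\eta$. By Lemma~\ref{lem:standard}\eqref{it:distortion},
\[
 \delta r\leq\|\mb{x}'-\mb{x}\|\leq r,\qquad\text{where }\delta=c^{N+1}\eta.
\]
Thus $\mb{x}$ can be moved horizontally, by a distance between $\delta r$ and $r$, to another point of $K_\tau$. By symmetry, it can be moved vertically in the same way.

Any line $V$ is the zero set of a function $\varphi(x,y)=ax+by+t$ with $|a|+|b|=1$, and then $\dist(\,\cdot\,,V)\geq|\varphi|$. Since $\max\{|a|,|b|\}\geq1/2$, one of the two moves changes $\varphi$ by at least $\delta r/2$. Hence either $\mb{x}$ or the moved point is at distance at least $\delta r/4$ from $V$. This shows that $K_\tau$ is hyperplane diffuse.

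\smallskip
\emph{Step 3: conclusion.} Let $E=X\cap\Bad_2$. By Proposition~\ref{prop:diffuse}, $E$ meets every $K_\tau$. So each $\tau\in\Sigma$ equals $\widehat{\omega}$ for some $\omega\in\Sigma$ with $\pi(\omega)\in E$, and therefore $\widehat{E}=X$. Lemma~\ref{lem:erase} gives
\[
 \dimh X\geq\dimh(X\cap\Bad_2)\geq(1-\eps)\dimh X,
\]
and we let $\eps\to0$.
\end{proof}

\begin{remark}
The covering in Lemma~\ref{lem:erase} proves the same inequality for upper box dimension. The operation $E\mapsto\widehat{E}$ commutes with unions, so the inequality passes to modified upper box dimension, which equals packing dimension \cite[Chapter 3]{Falconer}. Hence $X\cap\Bad_2$ also has the same packing dimension as $X$.
\end{remark}

\section{Non-linear sponges}\label{sec:sponges}

In dimension three and above, the Hausdorff dimension of a self-affine sponge can exceed the supremum of the dimensions of its invariant measures \cite{DS}. For irreducible Bara\'nski sponges with distinguishable coordinates, the main theorem of \cite{DFSU} bounds $\dimh(X\cap\Bad_d)$ from below by this supremum. The problem of proving \eqref{eq:full} when there is a gap is left open there. Our argument uses no measures, so the gap does not affect it.

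For $k=1,\ldots,d$, let $(f_{k,i})_{i\in\Lambda_k}$ be a self-conformal IFS on $[0,1]$ satisfying the OSC, and let $\Lambda\subset\Lambda_1\times\cdots\times\Lambda_d$. We call the attractor $X\subset[0,1]^d$ of the corresponding product maps a \emph{non-linear sponge}. For a finite word $\omega$ over $\Lambda$, let $f_{k,\omega}$ be the composition determined by the $k$th coordinate of $\omega$. Say that the coordinate $\ell$ is \emph{subordinate} to $k$ if $\ell>k$ and $\|f_{\ell,\omega}'\|\leq\|f_{k,\omega}'\|$ for all such $\omega$.

\begin{theorem}\label{thm:sponge}
Let $X\subset\R^d$ be a non-linear sponge. Suppose that for each $k$ there are letters $\mb{a}_k,\mb{b}_k\in\Lambda$ which differ in coordinate $k$, and that any other coordinate in which they differ is subordinate to $k$. Then $\dimh(X\cap\Bad_d)=\dimh X$.
\end{theorem}

This covers all irreducible Bara\'nski sponges with distinguishable coordinates. Indeed, for these sponges, comparing contraction ratios letter by letter defines a partial order on the coordinates. If the coordinates are numbered compatibly with this order, with weaker contraction first, then irreducibility in the sense of \cite{DFSU} is exactly our hypothesis. The use of a triangular matrix in the proof is taken from \cite[Section 3]{DFSU}.

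\begin{proof}
Let $P\subset\Lambda^{dm}$ consist of the words $w_1\cdots w_d$ with $w_k\in\{\mb{a}_k^m,\mb{b}_k^m\}$. Call the operation of changing $w_k$ alone the \emph{$k$th switch}. As in Step~1, for large $m$ there is $\eta>0$ such that $f_{k,w}([0,1])$ and $f_{k,w'}([0,1])$ are at distance at least $\eta$ whenever $w,w'\in P$ differ by the $k$th switch. Pass to the $dm$th iterate, so that $P\subset\Lambda$. Lemma~\ref{lem:erase} holds with the same proof, using cubes and $M^d$ in place of squares and $M^2$. Define $K_\tau$ as before, with $P$ in place of $P_1\times P_2$. By Step~3, it suffices to show that $K_\tau$ is hyperplane diffuse.

Let $\mb{x}=\pi(\omega)$ with $\omega$ as in the definition of $K_\tau$, and let $0<r\leq1$. For each $k$, take the least $n\geq1$ with $\|f_{k,\omega|_{nN-1}}'\|\leq r$ and apply the $k$th switch to $\omega_{nN}$. This gives a point $\mb{x}+r\mb{v}_k\in K_\tau$. As in Step~2, the $k$th entry of $\mb{v}_k$ has modulus between $\delta=c^{N+1}\eta$ and $1$. If $\ell$ is subordinate to $k$, then $\|f_{\ell,\omega|_{nN-1}}'\|\leq r$, so the $\ell$th entry has modulus at most $1$. All other entries vanish.

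The matrix with rows $\mb{v}_1,\ldots,\mb{v}_d$ is therefore triangular, with entries of modulus at most $1$ and determinant of modulus at least $\delta^d$. By Cramer's rule, its inverse is bounded in terms of $d$ and $\delta$. So there is $\beta=\beta(d,\delta)>0$ such that $\max_k|\mb{n}\cdot\mb{v}_k|\geq2\beta$ whenever $\sum_\ell|n_\ell|=1$. Every hyperplane $V$ has a normal vector $\mb{n}$ with this normalisation. Hence $\mb{x}$ or one of the points $\mb{x}+r\mb{v}_k\in B(\mb{x},r)$ is at distance at least $\beta r$ from $V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK}
R.~Anttila, J.~M. Fraser and H.~Koivusalo.
Badly approximable points on non-linear carpets.
Preprint, arXiv:2603.11822, 2026.

\bibitem{Baranski}
K.~Bara\'nski.
Hausdorff dimension of the limit sets of some planar geometric constructions.
\emph{Adv. Math.}, 210:215--245, 2007.

\bibitem{BFKRW}
R.~Broderick, L.~Fishman, D.~Kleinbock, A.~Reich and B.~Weiss.
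The set of badly approximable vectors is strongly $C^1$ incompressible.
\emph{Math. Proc. Cambridge Philos. Soc.}, 153:319--339, 2012.

\bibitem{DFSU}
T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski.
Badly approximable points on self-affine sponges and the lower Assouad dimension.
\emph{Ergodic Theory Dynam. Systems}, 39:638--657, 2019.

\bibitem{DS}
T.~Das and D.~Simmons.
The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result.
\emph{Invent. Math.}, 210:85--134, 2017.

\bibitem{Falconer}
K.~J. Falconer.
\emph{Fractal Geometry: Mathematical Foundations and Applications}.
Wiley, third edition, 2014.

\bibitem{FJS}
A.~Ferguson, T.~Jordan and P.~Shmerkin.
The Hausdorff dimension of the projections of self-affine carpets.
\emph{Fund. Math.}, 209:193--213, 2010.

\bibitem{Fishman}
L.~Fishman.
Schmidt's game on fractals.
\emph{Israel J. Math.}, 171:77--92, 2009.

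\bibitem{KW}
D.~Kleinbock and B.~Weiss.
Badly approximable vectors on fractals.
\emph{Israel J. Math.}, 149:137--170, 2005.

\bibitem{KTV}
S.~Kristensen, R.~Thorn and S.~Velani.
Diophantine approximation and badly approximable sets.
\emph{Adv. Math.}, 203:132--169, 2006.

\bibitem{MU}
R.~D. Mauldin and M.~Urba\'nski.
Dimensions and measures in infinite iterated function systems.
\emph{Proc. London Math. Soc. (3)}, 73:105--154, 1996.

\bibitem{NT}
Y.~Nakajima and H.~Takahasi.
Density combinatorics theorems in fractal dimension theory of continued fractions.
arXiv:2502.10902, 2025.

\bibitem{Schmidt1969}
W.~M. Schmidt.
Badly approximable systems of linear forms.
\emph{J. Number Theory}, 1:139--154, 1969.

\bibitem{Schmidt1980}
W.~M. Schmidt.
\emph{Diophantine Approximation}.
Lecture Notes in Mathematics 785, Springer, 1980.

\bibitem{Takahasi}
H.~Takahasi.
The distribution of the largest digit for parabolic iterated function systems of the interval.
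arXiv:2411.18297, 2024.

\bibitem{WuXu}
J.~Wu and J.~Xu.
The distribution of the largest digit in continued fraction expansions.
\emph{Math. Proc. Cambridge Philos. Soc.}, 146:207--212, 2009.

\end{thebibliography}

\end{document}
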